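\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\kL}{\mathcal L}
\newcommand{\kH}{\mathcal H}
\newcommand{\kM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Recovering Initial States in Nonlinear Parabolic Problems]{Recovering Initial States in Quasilinear and Fully Nonlinear Parabolic Problems from Time Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
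Parabolic equations are considered in which a weighted time average of the solution is prescribed in place of the initial state. Under a tame estimate on the nonlinearity, well-posedness for small averages is characterized by a spectral condition. This extends a theorem of Matioc and Walker to coefficients depending pointwise on the solution, and covers cross-diffusion systems and fully nonlinear equations. Near large solutions, well-posedness is obtained for short observation periods and, in the analytic case, for all periods outside a discrete set. Without the tame estimate, uniqueness and Lipschitz stability persist, but existence fails already for a scalar diffusion equation.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Many diffusive processes are observed only through their mean over a period of time, and one would like to know from which state they started. We study this question for parabolic equations
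\begin{subequations}\label{P}
\begin{equation}\label{Pa}
u'=F(u)\,,\quad t\in(0,T]\,,
\end{equation}
in a Banach space $E_0$, supplemented with the condition
\begin{equation}\label{Pb}
\kM(u):=\int_0^T\ww(t)\,u(t)\,\rd t=M\,.
\end{equation}
\end{subequations}
The weight $\ww$ and the average $M$ are given, while $u(0)$ is unknown. Our main concern is the quasilinear case $F(u)=A(u)u+f(u)$, where $A(u)$ belongs to the set $\kH(E_1,E_0)$ of generators of strongly continuous analytic semigroups on $E_0$ with domain $E_1$. By a solution we always mean a function in $C([0,T],E_0)\cap C((0,T],E_1)\cap C^1((0,T],E_0)$.

Linear problems of this type were studied in \cite{She93,Tik,Dok}. Nonlinear equations with averaged data appear already in \cite{She91}, and abstract semilinear equations are treated by Schmitz and Walker \cite{SW}. The closest result, and to our knowledge the strongest one for abstract quasilinear equations, is due to Matioc and Walker \cite[Theorem~1.1]{MW}. They solve \eqref{P} for small $M\in E_{1+\alpha}$, where $(E_s)_{0\le s\le2}$ is an interpolation scale generated by $A(0)$. Among their hypotheses are the compactness of $E_1\hookrightarrow E_0$, a weight of class $C^1$, and
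\begin{equation}\label{smoothing}
A\in C^{2-}\big(\mathbb B_{E_\beta}(0,r_0),\kL(E_{1+\alpha},E_\alpha)\big)\quad\text{for some }\beta<\alpha\,.
\end{equation}
Thus the coefficients of $A(u)$ have to be smoother than $u$ itself. This is so if they depend on $u$ through $(1-\Delta)^{-1}u$ or through scalar functionals, as in the examples of \cite{MW}. It excludes the standard operator $A(u)v=\dv(a(u)\nabla v)$.

The difficulty is a borderline singularity. If $u(0)$ has regularity $\alpha$, then the norm of order $s$ of the quasilinear term $(A(u)-A(0))u$ behaves like $t^{\alpha-1-s}$. To recover $u(0)$ one needs the time integral of this term to have regularity $\alpha$, and precisely for $s=\alpha$ the bound fails to be integrable. We therefore avoid the order $\alpha$ and estimate the nonlinearity at one order below and one order above it. Real interpolation then places the integral in the right space. The argument tolerates coefficients that are no smoother than $u$.

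\subsection*{Main Results}
Throughout we assume that
\begin{subequations}\label{A}
\begin{equation}
E_1\hookrightarrow E_0\ \text{ densely}\,,\qquad A_0\in\kH(E_1,E_0)\,,\qquad 0\le\zeta<\alpha<\theta<1\,,
\end{equation}
and that the real weight $\ww$ is measurable and bounded on bounded intervals, with
\begin{equation}
\ww(0):=\lim_{t\to0^+}\ww(t)\ne0\,.
\end{equation}
\end{subequations}
Real spaces are complexified when spectra are concerned. We put $D_0:=E_0$, $D_1:=E_1$, and
\[
D_s:=(E_0,E_1)_{s,\infty}\,,\qquad D_{1+s}:=\{x\in E_1\,:\,A_0x\in D_s\}\,,\qquad 0<s<1\,,
\]
and write $\|\cdot\|_s$ for the norm of $D_s$. The Banach space $\E_T$ consists of all $u\in C([0,T],E_0)$ with
\[
\|u\|_{\E_T}:=\sup_{0<t\le T}\big(\|u(t)\|_\alpha+t^{1+\theta-\alpha}\|u(t)\|_{1+\theta}\big)<\infty\,.
\]
We call \eqref{P} \emph{well-posed at a solution $u_*\in\E_T$} of \eqref{Pa} if there are $r,m_0,c>0$ with the following two properties. For each $M\in D_{1+\alpha}$ with $\|M-\kM(u_*)\|_{1+\alpha}\le m_0$ there is exactly one solution with $\|u-u_*\|_{\E_T}\le r$, and any two of these solutions satisfy
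\[
\|u-v\|_{\E_T}\le c\,\|\kM(u)-\kM(v)\|_{1+\alpha}\,.
\]
A map $G:\{u\in D_{1+\theta}:\|u\|_\alpha\le r_0\}\to D_\theta$ with $G(0)=0$ is called \emph{tame} if
\begin{equation}\label{tame}
\|G(u)-G(v)\|_s\le\ve(r)\Big(\|u-v\|_{1+s}+\frac{\|u\|_{1+s}+\|v\|_{1+s}}{r}\,\|u-v\|_\alpha\Big)\,,\quad s\in\{\zeta,\theta\}\,,
\end{equation}
whenever $\|u\|_\alpha,\|v\|_\alpha\le r\le r_0$, where $\ve(r)\to0$ as $r\to0$. For differential operators this is a Moser-type inequality.

\begin{thm}\label{T1}
Let $T>0$, assume \eqref{A}, and let $F=A_0+G$ with $G$ tame. Then \eqref{P} is well-posed at $u_*=0$ if and only if
\begin{equation}\label{spec}
\widehat\ww(\lambda):=\int_0^T\ww(t)e^{\lambda t}\,\rd t\ne0\,,\qquad\lambda\in\sigma(A_0)\,.
\end{equation}
In this case $u(0)\mapsto\kM(u)$ is a bi-Lipschitz homeomorphism from a neighborhood of $0$ in $D_\alpha$ onto a neighborhood of $0$ in $D_{1+\alpha}$.
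\end{thm}

Theorem~\ref{T1} contains the theorem of Matioc and Walker, see Corollary~\ref{CMW}. Ideally, one would like to have it for all $M$, and under no other hypotheses than those needed for the Cauchy problem. Both wishes turn out to be false as stated. The next three theorems show what can be obtained.

We begin with large data. Let $\kH_\theta$ be the set of all $B\in\kH(E_1,E_0)$ with $\{x\in E_1:Bx\in D_\theta\}=D_{1+\theta}$. It is an open subset of $\kL(E_1,E_0)\cap\kL(D_{1+\theta},D_\theta)$. We say that $F$ is \emph{tame at $y\in D_{1+\theta}$} if $F(y)\in D_\theta$ and $F(y+z)=F(y)+Bz+G(z)$ with $B\in\kH_\theta$ and $G$ tame. We say that $F$ is \emph{tame along a solution} $u_*\in C([0,T_*],D_{1+\theta})$ if
\begin{equation}\label{along}
F(u_*(t)+z)=F(u_*(t))+\sA(t)z+G(t,z)\,,\qquad \sA\in C([0,T_*],\kH_\theta)\,,
\end{equation}
where $G(t,\cdot)$ is tame with $r_0$ and $\ve$ independent of $t$, and $G(\cdot,z)\in C([0,T_*],E_0)$.

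\begin{thm}\label{T2}
Assume \eqref{A}. In {\rm(iii)} and {\rm(iv)} let $E_1\hookrightarrow E_0$ be compact.
\begin{itemize}
\item[\bf(i)] If $F$ is tame at $y$, there is $r>0$ such that, for all small $T$, problem \eqref{P} with $M=\big(\int_0^T\ww\,\rd t\big)y$ has exactly one solution with $\|u-y\|_{\E_T}\le r$.
\item[\bf(ii)] If $F$ is tame along $u_*$, then \eqref{P} is well-posed at $u_*$ for all small $T$.
\item[\bf(iii)] If $F$ is tame along $u_*$ and $T\le T_*$, then \eqref{P} is well-posed at $u_*$ if and only if $z=0$ is the only solution in $\E_T$ to $z'=\sA(t)z$, $\kM(z)=0$. If $\ww$ and $\sA$ are real analytic on $(0,T_*)$, this holds for all $T\in(0,T_*)$ outside a discrete set.
\item[\bf(iv)] Fix $T$ and an open interval $I$. Let $F$ be tame along solutions $u_\lambda$, $\lambda\in I$, on $[0,T]$, and let the operators $\sA_\lambda\in C([0,T],\kH_\theta)$ in \eqref{along} depend analytically on $\lambda$. If \eqref{P} is well-posed at one $u_\lambda$, then it is so for all $\lambda\in I$ outside a discrete set.
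\end{itemize}
Whenever \eqref{P} is well-posed at $u_*$ in {\rm(ii)--(iv)}, the map $u(0)\mapsto\kM(u)$ is a bi-Lipschitz homeomorphism between neighborhoods of $u_*(0)$ in $D_\alpha$ and of $\kM(u_*)$ in $D_{1+\alpha}$.
\end{thm}

Next we drop the tame estimate and keep only hypotheses of the kind used for the Cauchy problem. Let $F(u)=A(u)u+f(u)$, let $0\le\beta<\alpha$ and $O\subset D_\beta$, and assume that\footnote{As in \cite{LQPP}, $B\in\kH(E_1,E_0;\kappa,\omega)$ means that $\omega-B:E_1\to E_0$ is an isomorphism and that $\|(\mu-B)x\|_0$ and $|\mu|\|x\|_0+\|x\|_1$ agree up to the factor $\kappa$ for $\operatorname{Re}\mu\ge\omega$. Every compact subset of $\kH(E_1,E_0)$ has a neighborhood contained in such a class.}
\begin{subequations}\label{C}
\begin{equation}
A:O\to\kH(E_1,E_0;\kappa,\omega)\subset\kL(E_1,E_0)\ \text{ is Lipschitz continuous}\,.
\end{equation}
Let $f:O\cap E_1\to E_0$ satisfy
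\begin{equation}\label{Cf}
\|f(u)-f(v)\|_0\le c\sum_{j=1}^J\big(\|u\|_{\xi_j}+\|v\|_{\xi_j}\big)^{\ell_j}\|u-v\|_{\eta_j}\,,
\end{equation}
where
\begin{equation}
\ell_j,\eta_j\ge0\,,\qquad\alpha\le\xi_j\le1\,,\qquad\ell_j(\xi_j-\alpha)+\eta_j<1\,.
\end{equation}
\end{subequations}
By $\mathcal S(T,R)$ we denote the set of all solutions $u:[0,T]\to O$ to \eqref{Pa} that obey the smoothing estimate $\|u(t)\|_\alpha+t^{1-\alpha}\|u(t)\|_1\le R$ for $0<t\le T$.

\begin{thm}\label{T3}
Assume \eqref{A} and \eqref{C}, and let $\ww$ have bounded variation on bounded intervals. Suppose that either
\begin{itemize}
\item[\bf(i)] $R$ is arbitrary and $T$ is small enough, depending on $R$, or
\item[\bf(ii)] $T$ is arbitrary, \eqref{spec} holds, $0\in O$, $A(0)=A_0$, $f(0)=0$, all $\ell_j$ are positive, and $R$ is small enough.
\end{itemize}
Then $\kM$ is injective on $\mathcal S(T,R)$, and there is $c>0$ such that, for $u,v\in\mathcal S(T,R)$,
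\[
c^{-1}\|u(0)-v(0)\|_0\le\|\kM(u-v)\|_1+T^{-1}\|\kM(u-v)\|_0\le c\,\|u(0)-v(0)\|_0\,.
\]
\end{thm}

So no higher regularity of $A$ is needed to identify the initial state. Existence, however, is false in this generality, even for arbitrarily small data in the domain of every power of $A_0$.

\begin{thm}\label{T4}
Let $T>0$ and $m\in\R\setminus\{0\}$. Then the problem
\begin{equation}\label{Dir}
\p_tu=\p_x(e^u\p_xu)\,,\qquad u(t,0)=u(t,1)=0\,,\qquad\int_0^Tu(t,x)\,\rd t=m\sin(\pi x)
\end{equation}
has no bounded solution $u\in C^{1,2}((0,T]\times[0,1])\cap C([0,T],L_1(0,1))$.
\end{thm}

\begin{rems}
{\bf(a)} Condition \eqref{spec} holds if $\ww\ge0$ and $\sigma(A_0)\subset\R$. For $\ww\equiv1$ it says that $\sigma(A_0)$ contains no point $2\pi ik/T$ with $k\in\mathbb Z\setminus\{0\}$. Criteria in terms of the zeros of such an entire function are familiar from the linear theory, see \cite{Tik,MSV}.

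{\bf(b)} The exceptional sets in Theorem~\ref{T2} do occur, and global existence and global uniqueness both fail; see Subsection~\ref{SS:lim}. In particular, the uniqueness in \cite[Theorem~1.1]{MW} must be understood, as in its proof, among small solutions.

{\bf(c)} With Neumann conditions the equation in \eqref{Dir} is covered by Theorem~\ref{T1}, see Theorem~\ref{T5}. With Dirichlet conditions Theorem~\ref{T3} applies, but we do not describe the set of attainable averages.
\end{rems}

Section~\ref{S2} is devoted to the linear problem. Its main tools are the maximal regularity estimate of Da Prato and Grisvard \cite{DG} and the parameter trick of Angenent \cite{An}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3} and applied in Section~\ref{S4}. Section~\ref{S5} contains the proofs of Theorems~\ref{T3} and~\ref{T4}.

\section{The Averaging Operator: Linear Theory}\label{S2}

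We use the following standard facts, see \cite[Sections~1.2, 2.2]{Lu}. If $0\le s_0<s_1<2$, $0<\lambda<1$, and $s=(1-\lambda)s_0+\lambda s_1$, then
\begin{equation}\label{int}
\|x\|_s\le c\|x\|_{s_0}^{1-\lambda}\|x\|_{s_1}^\lambda\,,\qquad\text{and}\qquad(D_{s_0},D_{s_1})_{\lambda,\infty}=D_s\ \text{ if }s\neq1\,.
\end{equation}
For $B\in\kH(E_1,E_0;\kappa,\omega)$, $s_0,s_1\in[0,1)$, $k\in\{1,2\}$, and $t$ in a bounded interval,
\begin{equation}\label{sg}
\|e^{tB}\|_{\kL(D_{s_0})}\le c\,,\qquad\|B^ke^{tB}\|_{\kL(D_{s_0},D_{s_1})}\le c\,t^{s_0-s_1-k}\,,
\end{equation}
and, for $0<s<1$,
\begin{equation}\label{norm}
\|x\|_s\simeq\|x\|_0+\sup_{0<\tau\le1}\tau^{1-s}\|Be^{\tau B}x\|_0\,.
\end{equation}
The constants depend on $B$ only through $\kappa$ and $\omega$. If $B\in\kH_\theta$ as well, interpolation shows that $\omega-B:D_{1+s}\to D_s$ is an isomorphism for $0\le s\le\theta$, with bounds that are uniform on compact subsets of $\kH_\theta$.

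Integrals are taken in $E_0$. For $0<s<1$ the norm of $D_s$ is a supremum of continuous norms on $E_0$, so that $\|\int g\|_s\le\int\|g\|_s$. By \eqref{int}, each $u\in\E_T$ is continuous on $(0,T]$ with values in $D_s$ for $s<1+\theta$, and
\begin{equation}\label{Eest}
\|u(t)\|_s\le c\,t^{\alpha-s}\|u\|_{\E_T}\,,\qquad\alpha\le s\le1+\theta\,.
\end{equation}
In this section $T$ varies in a bounded interval $(0,T_0]$, and the constants $c$ do not depend on $T$.

\subsection{Maximal Regularity}
Let $\F_T$ be the space of all $g\in C((0,T],E_0)$ with
\[
\|g\|_{\F_T}:=\sup_{0<t\le T}\ \max_{s\in\{\zeta,\theta\}}t^{1+s-\alpha}\|g(t)\|_s<\infty\,.
\]
The following lemma, a form of the $J$-method of real interpolation, is the basis of our approach.

\begin{lem}\label{LJ}
If $g:(0,T)\to E_0$ is measurable, then $\big\|\int_0^Tg(t)\,\rd t\big\|_\alpha\le c\|g\|_{\F_T}$.
\end{lem}

\begin{proof}
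Let $\|g\|_{\F_T}=1$ and extend $g$ by zero. For every $\tau>0$,
\[
\Big\|\int_0^\tau g\,\rd t\Big\|_\zeta+\tau^{\theta-\zeta}\Big\|\int_\tau^\infty g\,\rd t\Big\|_\theta\le\Big(\frac1{\alpha-\zeta}+\frac1{\theta-\alpha}\Big)\tau^{\alpha-\zeta}\,.
\]
This bounds the integral in $(D_\zeta,D_\theta)_{\lambda,\infty}=D_\alpha$, where $\lambda=(\alpha-\zeta)/(\theta-\zeta)$.
\end{proof}

Set $|y|_{s,T}:=\|y\|_{1+s}+T^{-1}\|y\|_s$. Applying Lemma~\ref{LJ} to $\ww A_0u$ and using \eqref{Eest}, we get
\begin{equation}\label{Mest}
|\kM(u)|_{\alpha,T}\le c\,\|\ww\|_{L_\infty(0,T)}\|u\|_{\E_T}\,,\qquad u\in\E_T\,.
\end{equation}

\begin{lem}\label{LMR}
Let $\sA\in C([0,T_0],\kH_\theta)$. For $x\in D_\alpha$ and $g\in\F_T$, the problem $z'=\sA(t)z+g$, $z(0)=x$, has a unique solution $z=S(x,g)$ in $\E_T$, and $\|z\|_{\E_T}\le c(\|x\|_\alpha+\|g\|_{\F_T})$.
\end{lem}

\begin{proof}
{\bf(i)} Let first $\sA\equiv B$ and $\|x\|_\alpha+\|g\|_{\F_T}=1$. The only candidate is
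\[
z(t)=e^{tB}x+\int_0^te^{(t-r)B}g(r)\,\rd r\,.
\]
It belongs to $C([0,T],E_0)$, and $\|z(t)\|_\alpha\le c$ by \eqref{sg} and Lemma~\ref{LJ}. Write
\[
z(t)=e^{tB/2}z(t/2)+y\,,\qquad y:=\int_{t/2}^te^{(t-r)B}g(r)\,\rd r\,.
\]
By \eqref{sg}, $\|Be^{tB/2}z(t/2)\|_\theta\le ct^{\alpha-1-\theta}$. Since $\|g(r)\|_\theta\le ct^{\alpha-1-\theta}$ on $[t/2,t]$, we also have $\|By\|_0\le ct^{\alpha-1}$ and, as in \cite{DG},
\[
\tau^{1-\theta}\|B^2e^{\tau B}y\|_0\le c\,t^{\alpha-1-\theta}\tau^{1-\theta}\int_{t/2}^t(t-r+\tau)^{\theta-2}\,\rd r\le c\,t^{\alpha-1-\theta}\,,\qquad0<\tau\le1\,.
\]
Thus $\|Bz(t)\|_\theta\le ct^{\alpha-1-\theta}$ by \eqref{norm}, and so $\|z\|_{\E_T}\le c$. In particular $z\in C((0,T],E_1)$, so that the mild solution $z$ is a solution.

{\bf(ii)} In general, \eqref{Eest} gives
\begin{equation}\label{pert}
\|(\sA-B)z\|_{\F_T}\le c\sup_{t\le T}\|\sA(t)-B\|\,\|z\|_{\E_T}\,,
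\end{equation}
with the norm of $\kL(E_1,E_0)\cap\kL(D_{1+\theta},D_\theta)$. The constants in (i) are uniform on the compact set $\sA([0,T_0])$. By a Neumann series there is therefore $\tau>0$ such that the claim holds on each subinterval of length at most $\tau$. We solve successively from the initial times $k\tau/2$, $k=0,1,\dots$. The solutions agree on the overlaps, and each one is bounded in $D_{1+\theta}$ at distance at least $\tau/2$ from its initial time. Finitely many steps give the claim.
\end{proof}

\subsection{Invertibility of the Averaging Operator}
For $\sA$ as in Lemma~\ref{LMR} and for $B\in\kH(E_1,E_0)$ we define
\[
\Phi_T:=\kM\big(S(\cdot,0)\big)\in\kL(D_\alpha,D_{1+\alpha})\,,\qquad\Phi[B]:=\int_0^T\ww(t)e^{tB}\,\rd t\,.
\]
If $\ww$ has bounded variation, then $\ww(t)=\nu((t,T])$ a.e.\ for a measure $\nu$ on $(0,T]$ whose total variation is at most $\|\ww\|_{BV}:=\|\ww\|_{L_\infty(0,T)}+\operatorname{Var}_{(0,T)}\ww$. Fubini's theorem then yields
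\begin{equation}\label{BV}
B\Phi[B]=\int_{(0,T]}(e^{tB}-1)\,\rd\nu(t)\,,\qquad|\Phi[B]x|_{0,T}\le c\,\|\ww\|_{BV}\|x\|_0\,.
\end{equation}

\begin{prop}\label{Pspec}
The operator $\Phi:=\Phi[A_0]:D_\alpha\to D_{1+\alpha}$ is bijective if and only if \eqref{spec} holds. If \eqref{spec} holds and $\ww$ has bounded variation, then $\Phi:E_0\to E_1$ is bijective too.
\end{prop}

\begin{proof}
{\bf(i)} Assume \eqref{spec}. Let $s=\alpha$, or $s=0$ in the case of bounded variation. Put $R(\mu):=(\mu-A_0)^{-1}$ and fix $\omega\in\rho(A_0)$. The bicommutant $\mathcal B$ of the resolvents in $\kL(D_s)$ is a commutative unital Banach algebra. It contains $e^{tA_0}$ and $\Phi$. If $Q\in\mathcal B$ maps into $D_{1+s}$, then $(\omega-A_0)Q\in\mathcal B$. Hence $\Psi:=(\omega-A_0)\Phi\in\mathcal B$, and it suffices to show that $\chi(\Psi)\ne0$ for every character $\chi$ of $\mathcal B$.

If $\chi(R(\omega))\neq0$, put $\lambda:=\omega-1/\chi(R(\omega))$. The resolvent identity gives $(\mu-\lambda)\chi(R(\mu))=1$ for all $\mu\in\rho(A_0)$, so $\lambda\in\sigma(A_0)$. By the Cauchy integral for the semigroup, $\chi(e^{tA_0})=e^{t\lambda}$. Thus $\chi(\Psi)=(\omega-\lambda)\widehat\ww(\lambda)\ne0$.

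If $\chi(R(\omega))=0$, then $\chi$ vanishes on every $Q\in\mathcal B$ that maps into $D_{1+s}$. Let $\Psi_\delta$ arise from $\Psi$ on replacing $\ww$ by $\ww(0)$ in $(0,\delta)$. Then
\[
\Psi_\delta-\ww(0)=\ww(0)\Big(\omega\int_0^\delta e^{tA_0}\,\rd t-e^{\delta A_0}\Big)+\int_\delta^T\ww(t)(\omega-A_0)e^{tA_0}\,\rd t
\]
maps into $D_{1+s}$. Moreover, $\Psi_\delta\to\Psi$ in $\kL(D_s)$ as $\delta\to0$ by \eqref{Mest} or \eqref{BV}. Hence $\chi(\Psi)=\ww(0)\ne0$.

{\bf(ii)} Let $\Phi:D_\alpha\to D_{1+\alpha}$ be bijective and $\widehat\ww(\lambda)=0$. Then $\lambda$ is not an eigenvalue of $A_0$, since $\Phi$ would annihilate its eigenvectors. Also,
\[
-\Phi=(\lambda-A_0)\int_0^T\ww(t)\int_0^te^{\lambda(t-r)}e^{rA_0}\,\rd r\,\rd t\,,
\]
so the range of $\lambda-A_0$ contains $D_{1+\alpha}$. Modulo this range, every $x\in E_0$ equals $(\omega-\lambda)R(\omega)x$, and hence also $(\omega-\lambda)^2R(\omega)^2x\in D_{1+\alpha}$. Thus $\lambda-A_0$ is onto and $\lambda\in\rho(A_0)$.
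\end{proof}

On short intervals no spectral condition is needed. For self-adjoint operators this was observed in \cite{SW}.

\begin{prop}\label{Pshort}
{\bf(a)} If $\sA\in C([0,T_0],\kH_\theta)$ and $T$ is small, then $\Phi_T:D_\alpha\to D_{1+\alpha}$ is bijective and $\|x\|_\alpha\le c|\Phi_Tx|_{\alpha,T}$.

{\bf(b)} If $\ww$ has bounded variation and $T$ is small, then $\|x\|_0\le c|\Phi[B]x|_{0,T}$ uniformly for $B\in\kH(E_1,E_0;\kappa,\omega)$.
\end{prop}

\begin{proof}
In (a) let $B:=\sA(0)$ and $s:=\alpha$; in (b) let $s:=0$. Put $C:=B-\omega$ and $P_T:=\int_0^Te^{tC}\,\rd t$. There is $\vartheta\in(0,\pi/2)$, depending only on $\kappa$ and $\omega$, such that
\[
\|(z-TC)^{-1}\|_{\kL(D_s)}\le c/|z|\qquad\text{for }|\arg(-z)|\ge\vartheta\,,\ z\neq0\,.
\]
The function
\[
\varphi(z):=\frac{z}{(1-z)(e^z-1)}
\]
and its reciprocal are holomorphic near the closure of $\Sigma:=\{|\arg(-z)|<\vartheta\}\cup\{|z|<1/2\}$, and both equal $1+O(1/|z|)$ at infinity in $\bar\Sigma$. Hence
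\[
\varphi(TC)=1+\frac1{2\pi i}\int_{\p\Sigma}(\varphi(z)-1)(z-TC)^{-1}\,\rd z
\]
is bounded in $\kL(D_s)$ uniformly in $T$, and it is the inverse of $(T^{-1}-C)P_T$. Consequently $P_T:D_s\to D_{1+s}$ is bijective and $\|x\|_s\le c|P_Tx|_{s,T}$.

Now $\Phi[B]-\ww(0)P_T$ is the averaging operator of $B$ for the weight $\ww(t)-\ww(0)e^{-\omega t}$. As $T\to0$, this weight tends to zero in the norm of $L_\infty(0,T)$, and in case (b) also in $\|\cdot\|_{BV}$. So (b) follows from \eqref{BV}. In case (a) we note in addition that $\Phi_Tx-\Phi[B]x=\kM\big(S(0,(\sA-B)e^{\cdot B}x)\big)$. By \eqref{Mest} and \eqref{pert},
\[
|\Phi_Tx-\ww(0)P_Tx|_{\alpha,T}\le o(1)\,\|x\|_\alpha\quad\text{as }T\to0\,,
\]
and a Neumann series completes the proof.
\end{proof}

\begin{prop}\label{PFred}
Let $\sA\in C([0,T_0],\kH_\theta)$ and let $E_1\hookrightarrow E_0$ be compact. Then $\Phi_T\in\kL(D_\alpha,D_{1+\alpha})$ is a Fredholm operator of index zero. It depends analytically on $\sA$. If $\ww$ and $\sA$ are analytic on $(0,T_0)$, then so is $T\mapsto\Phi_T$.
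\end{prop}

\begin{proof}
Let $U(t,t_0)\in\kL(D_\alpha,D_{1+\theta})$, $t>t_0$, be the solution operator of $z'=\sA(t)z$ given by Lemma~\ref{LMR}. For small $\tau$ the operator $\Phi_\tau$ is invertible, and
\[
\Phi_T-\Phi_\tau=\int_\tau^T\ww(t)U(t,0)\,\rd t\in\kL(D_\alpha,D_{1+\theta})\,.
\]
Since $D_{1+\theta}\hookrightarrow D_{1+\alpha}$ is compact, the first claim follows. By \eqref{pert} and a Neumann series, $S$ depends analytically on $\sA$, and so does $\Phi_T$.

For the last claim we argue as in \cite{An}. Fix $0<t_0<t_1<T_0$. For $\lambda$ near $1$, the function $z(t):=U(t_0+\lambda t,t_0)x$ solves $z'=\lambda\sA(t_0+\lambda t)z$ on $[0,t_1-t_0]$. The coefficient is analytic in $\lambda$ with values in $C([0,t_1-t_0],\kH_\theta)$. Evaluating at $t=t_1-t_0$, we see that $U(\cdot,0)=U(\cdot,t_0)U(t_0,0)$ is analytic near $t_1$ with values in $\kL(D_\alpha,D_{1+\theta})$. Hence $T\mapsto\Phi_T$ is analytic.
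\end{proof}

\section{Proof of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{S3}

\subsection{Preliminaries}
Let $\sA$ and $G$ be as in \eqref{along}, and let $T\le T_*$. For $z,\bar z$ in the closed ball of radius $r\le r_0$ in $\E_T$, we infer from \eqref{tame} and \eqref{Eest} that $G(z):=G(\cdot,z(\cdot))$ is continuous on $(0,T]$ with values in $E_0$, and that
\begin{equation}\label{Gest}
\|G(z)-G(\bar z)\|_{\F_T}\le c\,\ve(r)\|z-\bar z\|_{\E_T}\,.
\end{equation}

\begin{prop}\label{Pmain}
{\bf(a)} Let $\Phi_T:D_\alpha\to D_{1+\alpha}$ be bijective, with $\|x\|_\alpha\le K|\Phi_Tx|_{\alpha,T}$. Then there are $r,m_0>0$, depending on $T$ only through $K$, such that
\begin{equation}\label{Z}
z'=\sA(t)z+G(t,z)+g\,,\qquad\kM(z)=N\,,
\end{equation}
has exactly one solution with $\|z\|_{\E_T}\le r$ whenever $|N|_{\alpha,T}+\|g\|_{\F_T}\le m_0$. This solution depends Lipschitz continuously on $N$. For $g=0$, the map $z(0)\mapsto N$ is a bi-Lipschitz homeomorphism between neighborhoods of $0$ in $D_\alpha$ and $D_{1+\alpha}$.

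{\bf(b)} If \eqref{Z} with $g=0$ is well-posed at $z=0$, then $\Phi_T$ is bijective.
\end{prop}

\begin{proof}
{\bf(a)} The linear problem with $G=0$ has the unique solution
\[
L(N,g):=S\big(\Phi_T^{-1}\big(N-\kM(S(0,g))\big),g\big)\,.
\]
By Lemma~\ref{LMR} and \eqref{Mest},
\[
\|L(N,g)\|_{\E_T}\le c(1+K)\big(|N|_{\alpha,T}+\|g\|_{\F_T}\big)\,.
\]
Problem \eqref{Z} is equivalent to $z=L(N,G(z)+g)$. By \eqref{Gest}, the right-hand side has Lipschitz constant at most $1/2$ on the ball of radius $r$ if $r$ is small. It maps this ball into itself if $c(1+K)m_0\le r/2$. Banach's fixed point theorem gives existence, uniqueness, and Lipschitz dependence on $N$.

The same argument applies to the Cauchy problem $z=S(x,G(z))$. For small $r$ and small $x\in D_\alpha$, it has exactly one solution in the ball of radius $r$, and this solution depends Lipschitz continuously on $x$. Together with \eqref{Mest} this proves the last assertion.

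{\bf(b)} A solution $z=S(z(0),G(z))$ satisfies, by \eqref{Mest} and \eqref{Gest},
\[
\|\kM(z)-\Phi_Tz(0)\|_{1+\alpha}=o(\|z\|_{\E_T})\quad\text{as }\|z\|_{\E_T}\to0\,.
\]
Given $x\in D_\alpha$ and small $\lambda>0$, the solution with initial value $\lambda x$ has norm $O(\lambda)$. Well-posedness thus gives $\lambda\|x\|_\alpha\le c\lambda\|\Phi_Tx\|_{1+\alpha}+o(\lambda)$, so $\Phi_T$ is injective with closed range. Given $N\in D_{1+\alpha}$, the solution $z_\lambda$ with average $\lambda N$ has norm $O(\lambda)$. Hence $\Phi_Tz_\lambda(0)/\lambda\to N$, and the range is dense.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Take $\sA\equiv A_0$ and combine Propositions~\ref{Pmain} and~\ref{Pspec}.\qed

\subsection{Proof of Theorem~\ref{T2}}
For (i), the function $z=u-y$ has to solve \eqref{Z} with $\sA\equiv B$, $N=0$, and $g=F(y)$. By Proposition~\ref{Pshort}, the constant $K$, and with it $r$ and $m_0$, can be chosen independently of small $T$. Since $\|g\|_{\F_T}\le cT^{1+\zeta-\alpha}\to0$, Proposition~\ref{Pmain} applies.

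In the other cases $z=u-u_*$ has to solve \eqref{Z} with $g=0$ and $N=M-\kM(u_*)$. By Proposition~\ref{Pmain}, well-posedness at $u_*$ is equivalent to the bijectivity of $\Phi_T$, and it implies the final assertion of the theorem. So (ii) follows from Proposition~\ref{Pshort}, and the first part of (iii) from Proposition~\ref{PFred}. An analytic family of Fredholm operators on an interval that is invertible at one point is invertible outside a discrete set \cite[Section~XI.8]{GGK}. By Proposition~\ref{PFred} and (ii), this gives the rest of (iii) and (iv).\qed

\subsection{The Theorem of Matioc and Walker}
We first record two sources of tame maps.

\begin{lem}\label{Ltame}
Let $s\in\{\zeta,\theta\}$. The estimate \eqref{tame} holds for this $s$ in each of the following cases.

{\bf(a)} $G(u)=(A(u)-A(0))u$, where $A$ is Lipschitz continuous from a neighborhood of $0$ in $D_\alpha$ into $\kL(D_{1+s},D_s)$.

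{\bf(b)} There are $\ell>0$ and $\xi\ge0$ with $(\ell+1)(\xi-\alpha)\le1+s-\alpha$ such that, near $0$ in $D_\alpha$,
\[
\|G(u)-G(v)\|_s\le c\big(N^\ell\|u-v\|_\xi+N^{\ell+1}\|u-v\|_\alpha\big)\,,\qquad N:=\|u\|_\xi+\|v\|_\xi\,.
\]
\end{lem}

\begin{proof}
For (a), write $G(u)-G(v)=(A(u)-A(0))(u-v)+(A(u)-A(v))v$.

For (b), put $\lambda:=1/(\ell+1)$ and $P:=1+r^{-1}(\|u\|_{1+s}+\|v\|_{1+s})$. By \eqref{int} we have $\|x\|_\xi\le c\|x\|_\alpha^{1-\lambda}\|x\|_{1+s}^\lambda$, and so $N\le crP^\lambda$. As $\ell\lambda=1-\lambda$,
\[
\|G(u)-G(v)\|_s\le cr^\ell\big(P\|u-v\|_\alpha\big)^{1-\lambda}\|u-v\|_{1+s}^\lambda+cr^{\ell+1}P\|u-v\|_\alpha\,.
\]
Young's inequality gives \eqref{tame} with $\ve(r)=cr^\ell$.
\end{proof}

Note that (a) allows $\beta=\alpha$, and that equality in (b) is the scaling-critical case in the sense of \cite{PSW}.

Let now $(E_s)_{0\le s\le2}$ be the scale of \cite{MW}, built from $A_0=A(0)$ and admissible interpolation functors. Then $D_{s'}\hookrightarrow E_s\hookrightarrow D_s$ for $s<s'<2$, and the inequality in \eqref{int} holds with $\|x\|_{E_s}$ on the left.

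\begin{cor}\label{CMW}
Let $0\le\beta<\alpha<\alpha_0\le1$, $\alpha<\gamma\le1$, $0<\xi<1$, $\ell>0$, and $(\xi-\alpha)_+<\mu<1/(\ell+1)$. Near $0$ in $E_\beta$, let $A$ be Lipschitz continuous into $\kL(E_{1+s},E_s)$ for $s\in\{0,\alpha,\alpha_0\}$, and let $f(0)=0$ and
\[
\|f(u)-f(v)\|_{E_\gamma}\le c\big(N^\ell\|u-v\|_{E_\xi}+N^{\ell+1}\|u-v\|_{E_\beta}\big)\,,\qquad N:=\|u\|_{E_\xi}+\|v\|_{E_\xi}\,.
\]
Assume $\ww\in C^1([0,T])$, $\ww(0)\neq0$, and \eqref{spec}. Then, for each small $M\in E_{1+\alpha}$, problem \eqref{P} with $F(u)=A(u)u+f(u)$ has a solution
\[
u\in C^{\min\{\alpha-\beta,1-\mu(\ell+1)\}}([0,T],E_\beta)\cap C([0,T],E_\alpha)\,,\qquad\lim_{t\to0^+}t^\mu\|u(t)\|_{E_\xi}=0\,.
\]
It is the only solution in this class for which $\sup_t\big(\|u(t)\|_{E_\beta}+t^\mu\|u(t)\|_{E_\xi}\big)$ is small.
\end{cor}

The hypotheses of \cite[Theorem~1.1]{MW} imply those of the corollary. Indeed, there $\sigma(A_0)$ consists of eigenvalues and $\Phi[A_0]$ is injective, which gives \eqref{spec}.

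\begin{proof}
Choose $\theta\in(\alpha,\min\{\alpha_0,\gamma\})$ and $\zeta\in(0,\alpha)$ with $\mu(\ell+1)\le1+\zeta-\alpha$. By real interpolation between the orders $0$ and $\alpha_0$, the map $A$ is Lipschitz continuous into $\kL(D_{1+s},D_s)$ for $0\le s\le\theta$. Lemma~\ref{Ltame}, with $\alpha+\mu$ in place of $\xi$, shows that $F-A_0$ is tame. Theorem~\ref{T1} provides a solution $u\in\E_T$. By \eqref{Eest}, $t^\mu\|u(t)\|_{E_\xi}\to0$, and so $\|f(u(t))\|_{E_\gamma}\le ct^{-\mu(\ell+1)}$.

The integral $\int_s^tA(u)u\,\rd r$ is of size $O((t-s)^\alpha)$ in $E_0$, and it is bounded in $D_\alpha$ by Lemma~\ref{LJ}. Hence it is of size $O((t-s)^{\alpha-\beta})$ in $E_\beta$. This yields the stated H\"older continuity.

Put $u_0:=u(0)$ and $h:=(A(u)-A(u_0))u+f(u)$. Since $\|u(t)\|_{E_{1+\alpha}}\le c_\delta t^{-1-\delta}$ for all $\delta>0$, the H\"older continuity gives $h\in L_1((0,T),E_\alpha)$. Integrating $u'=A(u_0)u+h$ against $\ww$, we obtain
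\[
\ww(0)u_0=\ww(T)u(T)-\int_0^T(\ww'u+\ww h)\,\rd t-A(u_0)M\in E_\alpha\,.
\]
The variation-of-constants formula for $A(u_0)$ now shows that $u\in C([0,T],E_\alpha)$.

Finally, let $v$ be a solution in the stated class for which the supremum is at most a small $\delta$. Then $\|f(v)\|_{\F_T}\le c\delta^{\ell+1}$ and $A(v)\in C([0,T],\kH_\theta)$. Lemma~\ref{LMR} and uniqueness for linear equations with H\"older continuous generators give $v\in\E_T$. From $v=L(M,(A(v)-A_0)v+f(v))$ and \eqref{pert} we get
\[
\|v\|_{\E_T}\le c\big(\|M\|_{1+\alpha}+\delta\|v\|_{\E_T}+\delta^{\ell+1}\big)\,.
\]
Thus $v$ is small in $\E_T$, and $v=u$.
\end{proof}

\section{Applications}\label{S4}

Let $\|\cdot\|_{(m)}$ be the norm of the Besov space $B^m_{p,\infty}$ on a torus or a smooth bounded domain of dimension $n$, where $1<p\le\infty$ and $m>n/p$. We use the classical estimates
\begin{align}
\|uv\|_{(m)}&\le c\big(\|u\|_\infty\|v\|_{(m)}+\|u\|_{(m)}\|v\|_\infty\big)\,,\label{M1}\\
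\|u\nabla v\|_{(m)}&\le c\big(\|u\|_\infty\|v\|_{(m+1)}+\|u\|_{(m+1)}\|v\|_\infty\big)\,,\label{M2}\\
\|b(\cdot,u)\|_{(m)}&\le c\|u\|_{(m)}\,,\qquad\|u\|_\infty\le1\,,\label{M3}
\end{align}
the last one for smooth $b$ with $b(\cdot,0)=0$. See \cite[Section~2.8]{BCD} and \cite[Chapters~4, 5]{RS}; domains are handled by extension. Writing $b(\cdot,u)-b(\cdot,v)=h(\cdot,u,v)(u-v)$ with smooth $h$, we deduce from \eqref{M1} and \eqref{M3} that
\begin{equation}\label{M4}
\|b(\cdot,u)-b(\cdot,v)\|_{(m)}\le c\Big(r^j\|u-v\|_{(m)}+\big(\|u\|_{(m)}+\|v\|_{(m)}\big)\|u-v\|_\infty\Big)
\end{equation}
for $\|u\|_\infty,\|v\|_\infty\le r\le1$. Here $j=0$ in general, and $j=1$ if also $\p_ub(\cdot,0)=0$.

\subsection{Cross-Diffusion Systems}
On a smooth bounded domain $\Omega\subset\R^n$ consider
\begin{equation}\label{CD}
\p_tu=\dv(a(u)\nabla u)+f(u)\ \text{ in }\Omega\,,\qquad\p_{\mathsf n}u=0\ \text{ on }\p\Omega\,,
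\end{equation}
for $u$ with values in $\R^d$, where $a:\R^d\to\R^{d\times d}$ and $f:\R^d\to\R^d$ are smooth.

\begin{thm}\label{T5}
Let $n<p<\infty$ and $n/p<k<1$. Let $u_*\in C^\infty([0,T_*]\times\bar\Omega)$ solve \eqref{CD}, and let all eigenvalues of $a(u_*)$ have positive real part. Then, for all small $T$, the map $u(0)\mapsto\kM(u)$ is a bi-Lipschitz homeomorphism from a neighborhood of $u_*(0)$ in $B^k_{p,\infty}(\Omega)$ onto a neighborhood of $\kM(u_*)$ in $\{M\in B^{k+2}_{p,\infty}(\Omega):\p_{\mathsf n}M=0\}$. If $u_*$ is a constant equilibrium, this is true for every $T$ such that $\widehat\ww$ has no zero in the spectrum of the Neumann realization of $a(u_*)\Delta+f'(u_*)$.
\end{thm}

\begin{proof}
Take $E_0:=L_p$, $E_1:=\{v\in W^2_p:\p_{\mathsf n}v=0\}$, and $n/p<2\zeta<2\alpha=k<2\theta<1$. The linearization
\[
\sA(t)z=\dv\big(a(u_*)\nabla z+(a'(u_*)z)\nabla u_*\big)+f'(u_*)z
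\]
is normally elliptic, so $\sA(t)\in\kH(E_1,E_0)$ by \cite[Section~4]{Am}. Put $A_0:=\sA(0)$. By \cite[Section~7]{Am}, reiteration, and elliptic regularity,
\[
D_s=B^{2s}_{p,\infty}\,,\qquad D_{1+s}=B^{2+2s}_{p,\infty}\cap E_1\,,\qquad0<s<1/2\,,
\]
and $\sA\in C([0,T_*],\kH_\theta)$. The remainder in \eqref{along} has the form
\[
G(t,z)=\dv\big(b_0(t,x,z)\nabla z+b_1(t,x,z)\big)+b_2(t,x,z)
\]
with smooth $b_i$, where $b_0$ vanishes at $z=0$ and $b_1,b_2$ vanish there to second order. We write
\[
b_0(u)\nabla u-b_0(v)\nabla v=b_0(u)\nabla(u-v)+(b_0(u)-b_0(v))\nabla v
\]
and apply \eqref{M2}--\eqref{M4}. For $m\in\{2\zeta,2\theta\}$ and $\|u\|_\infty,\|v\|_\infty\le r\le 1$ this gives
\[
\|G(t,u)-G(t,v)\|_{(m)}\le c\Big(r\|u-v\|_{(m+2)}+\big(\|u\|_{(m+2)}+\|v\|_{(m+2)}\big)\|u-v\|_\infty\Big)\,.
\]
Since $D_\alpha\hookrightarrow L_\infty$, this is \eqref{tame} with $\ve(r)=cr$. Theorems~\ref{T1} and~\ref{T2} apply.
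\end{proof}

An example is the fully parabolic chemotaxis system
\[
\p_tu=\dv\big(a(v)\nabla u-\chi(v)u\nabla v\big)\,,\qquad\p_tv=\Delta v+u-v\,,\qquad a(0)>0\,,
\]
whose parabolic-elliptic version is treated in \cite{MW}. The linearization at zero is triangular with real spectrum. Hence, for $\ww\ge0$, any $T$, and any dimension, small initial states are recovered from the averages of $(u,v)$.

\subsection{Fully Nonlinear Equations}
On the torus $\mathbb T^n=(\R/2\pi\mathbb Z)^n$ consider
\begin{equation}\label{FN}
\p_tu=\mathsf f(x,u,\nabla u,\nabla^2u)
\end{equation}
with smooth $\mathsf f$. We call a function $u$ \emph{admissible} if it is smooth and the derivative of $\mathsf f$ with respect to $\nabla^2u$ is positive definite along $u$.

\begin{thm}\label{T6}
Let $k>2$ be noninteger, and let $u_*$ be an admissible solution to \eqref{FN} on $[0,T_*]$. Then $u(0)\mapsto\kM(u)$ is a bi-Lipschitz homeomorphism from a neighborhood of $u_*(0)$ in $C^k(\mathbb T^n)$ onto a neighborhood of $\kM(u_*)$ in $C^{k+2}(\mathbb T^n)$ in each of the following cases:
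\begin{itemize}
\item[\bf(i)] $u_*$ is an equilibrium whose linearization satisfies \eqref{spec};
\item[\bf(ii)] $T$ is small;
\item[\bf(iii)] $\mathsf f$ and $\ww$ are analytic, and $T$ lies outside a discrete subset of $(0,T_*)$.
\end{itemize}
Moreover, let $\mathsf f$ be analytic and let $0$ be an equilibrium as in {\rm(i)}. Suppose that, for $\lambda$ in an open interval $I\ni0$, there are admissible solutions $u_\lambda$ on $[0,T]$ with $u_\lambda(0)=\lambda\phi$. Then the conclusion holds at $u_\lambda$ for all $\lambda\in I$ outside a discrete set.
\end{thm}

\begin{proof}
Take the little H\"older spaces $E_0:=h^{k-1}$ and $E_1:=h^{k+1}$. Let $\zeta:=0$, $\alpha:=1/2$, and $\theta\in(1/2,1)$ with $k+2\theta\notin\mathbb Z$. The linearization $\sA(t)$ is elliptic with smooth coefficients. By Schauder theory (see \cite[Chapter~3]{Lu}), with $A_0:=\sA(0)$ we have $\sA\in C([0,T_*],\kH_\theta)$ and $D_s=C^{k-1+2s}$ for $s\in\{\alpha,\theta,1+\alpha,1+\theta\}$. The remainder is $G(t,z)=b(t,x,z,\nabla z,\nabla^2z)$, where $b$ is smooth and vanishes to second order at $(z,\nabla z,\nabla^2z)=0$. Since $D_\alpha\hookrightarrow C^2$, estimate \eqref{M4} with $p=\infty$ and $j=1$ gives \eqref{tame}.

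If $\mathsf f$ is analytic, we use the following known fact, see \cite{An} and \cite[Chapter~8]{Lu}. For noninteger $m>2$, an admissible solution is analytic in $t>0$ with values in $h^m$, and as an element of $C([0,T],h^m)$ it depends analytically on its initial value in $h^m$. For large $m$ this yields the analyticity of $\sA$ in $t$ and in $\lambda$. All claims now follow from Theorems~\ref{T1} and~\ref{T2}.
\end{proof}

The same proofs show that $F$ is tame at every admissible function $y$ in \eqref{FN}, and at every smooth $y$ with $\p_{\mathsf n}y=0$ at which \eqref{CD} is parabolic. By Theorem~\ref{T2}\,(i), each such $y$, however large, is the mean of a solution over every sufficiently short period.

\subsection{Limits of the Theory for Large Data}\label{SS:lim}
Let $\ww\equiv1$. On $\mathbb T^1$, the equation
\[
\p_tu=\p_x^2u+u+\big(u^2+(\p_xu)^2\big)\p_xu
\]
satisfies \eqref{spec} at $u=0$ and has the solutions $\lambda\cos(x+x_0+\lambda^2t)$. If $\lambda^2T$ is a positive multiple of $2\pi$, their averages vanish for all $x_0$. So uniqueness fails even locally, and the exceptional sets in Theorem~\ref{T2} can be infinite. The same functions solve
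\[
\p_tu=\p_x^2u+u+\pi^{-1}\|u\|_{L_2}^2\p_xu\,,
\]
which satisfies the hypotheses of \cite{MW}.

Existence fails as well. By the maximum principle, every classical solution to $\p_tu=\p_x^2u-u^3$ on $\mathbb T^1$ obeys $|u|\le(2t)^{-1/2}$. Hence no $M$ with $\|M\|_\infty>\sqrt{2T}$ is attained.

\section{Quasilinear Equations without the Tame Estimate}\label{S5}

\subsection*{Proof of Theorem~\ref{T3}}
We freeze the coefficients at the initial state. This uses the H\"older continuity of $t\mapsto A(u(t))$, as in \cite{MW}, but only in $\kL(E_1,E_0)$. The constants $c$ and $C_R$ may depend on upper bounds for $T$ and $R$. In case (ii), $C_R\to0$ as $R\to0$.

Let $u,v\in\mathcal S(T,R)$. Put $(\ell_0,\xi_0,\eta_0):=(1,1,\beta)$ and
\[
\delta:=\min_{0\le j\le J}\big(1-\ell_j(\xi_j-\alpha)-\eta_j\big)\in(0,\alpha-\beta]\,,\qquad\rho:=\delta(1-\beta/\alpha)\,.
\]
By \eqref{int}, $\|u(t)\|_{\xi_j}\le cRt^{\alpha-\xi_j}$ and $\|u(t)\|_{\eta_j}\le cRt^{-\eta_j}$. We compare $f(u(t))$ by \eqref{Cf} with $f(y)$ for a fixed $y\in O\cap E_1$, taking $y=0$ in case (ii). This gives $\|u'(t)\|_0\le C_Rt^{\delta-1}$. So $u$ is $\delta$-H\"older continuous in $E_0$ and bounded in $D_\alpha$. By interpolation, $\sA(t):=A(u(t))$ satisfies
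\begin{equation}\label{Hol}
\|\sA(t)-\sA(s)\|_{\kL(E_1,E_0)}\le C_R|t-s|^\rho\,.
\end{equation}
By \cite[II.Corollary~4.4.2, II.Lemma~5.1.3]{LQPP}, $\sA$ has an evolution operator $U$ with
\begin{equation}\label{U}
\|U(t,s)\|_{\kL(E_0,D_\eta)}\le c(t-s)^{-\eta}\,,\qquad0\le\eta\le1\,.
\end{equation}
In both cases of the theorem, $\epsilon:=C_RT^\rho$ may be assumed as small as we please.

The difference $z:=u-v$ solves $z'=\sA(t)z+h$ with $h:=(A(u)-A(v))v+f(u)-f(v)$. By \eqref{C},
\[
\|h(t)\|_0\le C_Rt^{\delta-1}Z\,,\qquad Z:=\sup_{0<t\le T}\ \max_{0\le j\le J}t^{\eta_j}\|z(t)\|_{\eta_j}<\infty\,.
\]
Since all $\eta_j<1$, the variation-of-constants formula and \eqref{U} give $Z\le c\|z(0)\|_0+c\epsilon Z$. Therefore
\begin{equation}\label{h}
Z\le c\|z(0)\|_0\,,\qquad\int_0^T\|h(t)\|_0\,\rd t\le c\epsilon\|z(0)\|_0\,.
\end{equation}
Next, Fubini's theorem gives
\begin{equation}\label{Mz}
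\kM(z)=W(0)z(0)+\int_0^TW(s)h(s)\,\rd s\,,\qquad W(s):=\int_s^T\ww(t)U(t,s)\,\rd t\,.
\end{equation}
With the measure $\nu$ from \eqref{BV} and $\p_tU=\sA(t)U$, we find on $E_1$ that
\begin{equation}\label{W}
\sA(s)W(s)=\int_{(s,T]}\big(U(t,s)-1\big)\,\rd\nu(t)-\int_s^T\ww(t)\big(\sA(t)-\sA(s)\big)U(t,s)\,\rd t\,.
\end{equation}
By \eqref{Hol} and \eqref{U}, the last integral has norm at most $c\epsilon$ in $\kL(E_0)$. By density, \eqref{W} holds on $E_0$, and $|W(s)x|_{0,T}\le c\|x\|_0$.

Put $B:=\sA(0)$. Again by \eqref{Hol} and \eqref{U},
\[
U(t,0)-e^{tB}=\int_0^te^{(t-s)B}(\sA(s)-B)U(s,0)\,\rd s
\]
has norm at most $c\epsilon$ in $\kL(E_0)$. Subtracting \eqref{BV} from \eqref{W} with $s=0$, we get $|W(0)x-\Phi[B]x|_{0,T}\le c\epsilon\|x\|_0$. Together with \eqref{h} and \eqref{Mz} this yields
\begin{equation}\label{key}
\big|\kM(z)-\Phi[B]z(0)\big|_{0,T}\le c\epsilon\|z(0)\|_0\,.
\end{equation}

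It remains to see that $|\Phi[B]x|_{0,T}\simeq\|x\|_0$ uniformly. In case (i) this is \eqref{BV} and Proposition~\ref{Pshort}\,(b). In case (ii) we have $\|B-A_0\|_{\kL(E_1,E_0)}\le cR$, and so $\|e^{tB}-e^{tA_0}\|_{\kL(E_0)}\le cR$ on $[0,T]$ by \cite[Lemma~2.7]{MW}. Then \eqref{BV} gives $\|\Phi[B]-\Phi[A_0]\|_{\kL(E_0,E_1)}\le cR$, and Proposition~\ref{Pspec} applies. The asserted estimate now follows from \eqref{key}. If $\kM(z)=0$, then $z(0)=0$, and $z=0$ by \eqref{h}.\qed

\medskip

Problem \eqref{Dir} falls under Theorem~\ref{T3}\,(ii), with $E_0=L_2(0,1)$, $E_1=H^2\cap H^1_0$, $A(u)v=\p_x(e^u\p_xv)$, $f=0$, and $1/2<\beta<\alpha<1$. Its solutions in $\mathcal S(T,R)$ are bounded and, by parabolic regularity, classical for $t>0$. So Theorem~\ref{T4} shows that these hypotheses do not imply existence.

\subsection*{Proof of Theorem~\ref{T4}}
Suppose that $u$ is such a solution, and put $u_0:=u(0)$ and $M:=m\sin(\pi\,\cdot)$. The equation can be written as $-\p_te^{-u}=\p_x^2u+(\p_xu)^2$. We integrate over $(\tau,T)$ and let $\tau\to0$ in the sense of distributions. The continuous functions $Q_\tau:=\int_\tau^T(\p_xu)^2\,\rd t$ increase to a limit $Q$, and
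\begin{equation}\label{id}
e^{-u_0}=e^{-u(T)}+M''+Q\quad\text{a.e.\ in }(0,1)\,.
\end{equation}
In particular $Q$ is essentially bounded. As $Q_\tau\le\|Q\|_\infty$ on all of $[0,1]$, it follows that
\begin{equation}\label{fin}
\int_0^T\p_xu(t,0)^2\,\rd t<\infty\,.
\end{equation}
The Cauchy--Schwarz inequality gives $Q\ge(M')^2/T$ a.e. As $x\to0$, we have $u(T,x)\to0$, $M''(x)\to0$, and $M'(x)\to m\pi\ne0$. So \eqref{id} provides $b,d\in(0,1)$ with
\[
e^{u_0}\le1-b\quad\text{a.e.\ in }(0,d)\,.
\]

We show by a barrier that this contradicts \eqref{fin}. Choose $C$ with $Cd\ge b+\sup e^u$, let $k:=1+Cd$, and put
\[
V(t,x):=1-b\operatorname{erf}\Big(\frac{x}{\sqrt{4kt}}\Big)+Cx\,,\qquad0\le x\le d\,.
\]
Then $1-b\le V\le k$, $\p_x^2V\ge0$, and $\p_tV=k\p_x^2V\ge V\p_x^2V$. Hence $\bar u:=\log V$ satisfies $\p_t\bar u\ge\p_x^2V$. Moreover, $e^u\le V$ at $x=0$, at $x=d$, and at $t=0$. For a.e.\ $t>0$,
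\[
\frac{\rd}{\rd t}\int_0^d(u-\bar u)_+\,\rd x\le\int_{\{e^u>V\}}\p_x^2(e^u-V)\,\rd x\le0\,,
\]
because $e^u-V$ vanishes at both ends of each component of $\{e^u>V\}\cap(0,d)$. The integral on the left tends to zero as $t\to0$. Thus $e^u\le V$ for $0\le x\le d$, with equality at $x=0$. Consequently
\[
\p_xu(t,0)\le\p_xV(t,0)=C-\frac{b}{\sqrt{\pi kt}}\,,
\]
which is incompatible with \eqref{fin}.\qed

\end{document}
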